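\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[pro]{Notation}

\newcommand{\gr}{{\rm gr}_t}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\half}{\tfrac12}

\title[Signed permutations and the growth rate]{Signed permutations detect growth rates of the tunnel number close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Kobayashi and Rieck proved that hyperbolic knots in $S^3$ have growth rates less than $1$ and arbitrarily close to $1$. We give a short proof of this theorem by counting homomorphisms from explicit knot groups to a finite group.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

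All knots in this paper lie in $S^3$. For a knot $K$ we write $E(K)$ for its exterior, $\pi(K)$ for its group, and $nK$ for the $n$-fold connected sum $K\#\cdots\#K$. Heegaard genus is denoted by $g(\cdot)$. The {\it growth rate of the tunnel number}, introduced by Kobayashi and Rieck~\cite{KR1}, is
\[\gr(K)=\limsup_{n\to\infty}\frac{g(E(nK))-ng(E(K))+n-1}{n-1}.\]
They showed that it is always less than $1$, and that it vanishes for torus knots. Later they found that it equals $1/2$ for knots of Morimoto, Sakuma and Yokota; see~\cite{KR2,MSY}. Our purpose is to give a new proof of the following.

\begin{thm}[Baker--Kobayashi--Rieck~\cite{BKR}]
\label{thm:main}
Given $\epsilon>0$, some hyperbolic knot $K\subset S^3$ satisfies
\[1-\epsilon<\gr(K)<1.\]
\end{thm}

\begin{cor}
The growth rate takes infinitely many values.
\end{cor}

The difficulty is to bound $g(E(nK))$ from below for all $n$ at once. In~\cite{BKR} this is done with the main theorem of~\cite{KR2}, which computes the growth rate of a meridionally small knot from its bridge indices. To apply it, one needs Baker's classification of closed essential surfaces in certain knot exteriors, and a theorem of Baker, Gordon and Luecke on the bridge indices of twisted knots. We use none of these results. We bound the {\it rank} of $\pi(nK)$, its least number of generators, directly:

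\begin{thm}
\label{thm:knots}
For each odd $p\geq5$ there is a knot $K_p$ with the following properties:
\begin{enumerate}
\item $g(E(K_p))=2$.
\item $\rk\pi(nK_p)\geq\left(2-\frac{5}{p+2}\right)n$ for every $n\geq1$.
\item $K_p$ is hyperbolic.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows at once. The rank of a knot group is at most the Heegaard genus of the exterior, so (1) and (2) give
\begin{equation}
\label{eq:lower}
\gr(K_p)=\limsup_{n\to\infty}\frac{g(E(nK_p))-n-1}{n-1}\geq1-\frac{5}{p+2}.
\end{equation}
As in~\cite{BKR}, the inequality $\gr(K_p)<1$ is the general bound of~\cite{KR1}, stated below as Theorem~\ref{thm:KR}. It remains to take $p>5/\epsilon$.

The ingredients have precedents. Counting colorings or homomorphisms is a well known way to bound tunnel numbers from below; see for example~\cite{BF,CESY}. Superadditivity of the tunnel number was detected algebraically in~\cite{MSY}, using quantum invariants. Our knots are {\it iterates} of a torus knot and one of its tunnels, in the sense of Eudave-Mu\~noz~\cite{EM}, and we deduce hyperbolicity as Bowman, Taylor and Zupan do in~\cite{BTZ}. What we add is a choice of knots and of finite groups for which the count is almost the largest that a two-generator group allows, even with the image of the meridian prescribed.

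The sections are arranged as follows:
\begin{enumerate}
\item[\S\ref{sec:prelims}] We state the results that we quote.
\item[\S\ref{sec:construction}] We define $K_p$, show that $g(E(K_p))\leq2$, and compute $\pi(K_p)$. See Lemma~\ref{lem:group}.
\item[\S\ref{sec:rank}] We count homomorphisms and prove the rank estimate. See Proposition~\ref{pro:rank}.
\item[\S\ref{sec:hyperbolicity}] We deduce that $g(E(K_p))=2$ and that $K_p$ is hyperbolic. See Proposition~\ref{pro:hyperbolicity}.
\end{enumerate}
Propositions~\ref{pro:rank} and~\ref{pro:hyperbolicity} together are Theorem~\ref{thm:knots}.

\section{Preliminaries}
\label{sec:prelims}

We write $N(\cdot)$ for a closed regular neighborhood. Let $\mu\in\pi(K)$ be a meridian. By van Kampen's theorem, $\pi(nK)$ is the free product of $n$ copies of $\pi(K)$ with the $n$ copies of $\mu$ identified.

The {\it torus bridge index} $b_1(K)$ is the least $b\geq1$ for which $K$ can be isotoped to meet each solid torus of a genus one Heegaard splitting of $S^3$ in $b$ simultaneously boundary parallel arcs. It is finite for every knot, and equals $1$ for torus knots. We quote two results about knots with $g(E(K))=2$, that is, knots of tunnel number one.

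\begin{thm}[{Kobayashi--Rieck~\cite[Theorem~1.2]{KR1}}]
\label{thm:KR}
If $g(E(K))=2$, then $\gr(K)\leq1-1/b_1(K)$. In particular $\gr(K)<1$.
\end{thm}

\begin{thm}[Thurston~\cite{Th}, Morimoto--Sakuma~\cite{MS}]
\label{thm:MS}
If $g(E(K))=2$ and $K$ is not hyperbolic, then $b_1(K)=1$.
\end{thm}

Indeed, by~\cite{Th} such a knot is a torus knot or a satellite, and the satellites of tunnel number one, classified in~\cite{MS}, all have torus bridge index $1$.

\section{The knots}
\label{sec:construction}

From now on $p\geq5$ is a fixed odd integer. We begin with a genus two Heegaard splitting of $S^3$.

\begin{notation}
Let $T=\mathbb R^2/\mathbb Z^2$, with coordinates $(w,t)$, and let $v,u\in H_1(T)$ be the classes of the $w$-circle and the $t$-circle. Attach solid tori $V_x$ and $V_y$ to the two sides of $T$, with meridians $u-pv$ and $u-(p+1)v$. These classes form a basis of $H_1(T)$, so $V_x\cup V_y=S^3$. A loop on $T$ of class $iv+ju$ represents
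\begin{equation}
\label{eq:loops}
x^{i+jp}\ \text{ in }\ \pi_1(V_x)=\langle x\rangle,\qquad
y^{i+j(p+1)}\ \text{ in }\ \pi_1(V_y)=\langle y\rangle.
\end{equation}

Let $W$ be a tubular neighborhood of the torus knot $\{w=\frac14\}$ that meets $T$ in the annulus $\{0\leq w\leq\half\}$. Attach to $W$ a thin $1$-handle $N(\tau)$ along the arc $\tau=\{\half\leq w\leq1,\ t=0\}$. Put $H=W\cup N(\tau)$, and let $H'$ be the closure of $S^3\setminus H$. Then
\[D=T\cap H'\subset\{\half\leq w\leq1,\ 0<t<1\}\]
is a disk, and it cuts $H'$ into slightly shrunken copies of $V_x$ and $V_y$. So $H'$ is a genus two handlebody, and $\pi_1(H')$ is free on $x$ and $y$. We use $D$ as the base point.

Give $\partial W$ coordinates $(\theta,t)\in\mathbb R^2/\mathbb Z^2$, where $t$ extends the coordinate on $T$, the circles $t={\rm const}$ are meridians of $W$, and
\[\partial W\cap V_x=\{0\leq\theta\leq\half\},\qquad\partial W\cap V_y=\{\half\leq\theta\leq1\}.\]
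The circles $\theta=0$ and $\theta=\half$ are the circles $w=0$ and $w=\half$ of $T$. The two {\it feet} of the $1$-handle are small disks centered at $(0,0)$ and $(\half,0)$.
\end{notation}

In the universal cover $\mathbb R^2$ of $\partial W$, consider the path made of the two straight segments $PQ$ and $QP'$, where
\[P=(0,\half),\qquad Q=(p+\tfrac32,\ p+\tfrac32),\qquad P'=(1,\half).\]
It projects to a closed curve $\alpha\subset\partial W$, homotopic to the meridian $t=\half$. Along the path, $t-\theta$ decreases strictly from $\half$ to $-\half$. Since $t-\theta$ is well defined modulo $1$ on $\partial W$, the curve $\alpha$ is simple. Moreover, $\alpha$ meets the circles $t-\theta\in\half\mathbb Z$ only at $(0,\half)$ and $(\half,\half)$. It therefore misses the centers of the feet, and we take $N(\tau)$ thin enough that it misses the feet.

Thus $\alpha$ bounds a meridian disk $\Delta$ of $W$ disjoint from the $1$-handle. Cutting $H$ along $\Delta$ leaves a ball with one $1$-handle, which is a solid torus. We define $K_p$ to be its core.

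\begin{lem}
\label{lem:group}
We have $g(E(K_p))\leq2$ and
\[\pi(K_p)=\left\langle\,x,y\ \middle|\ (xy^p)^{p+2}=(x^{p+1}y^{-1})^{p+1}\,y^{p+1}\,\right\rangle.\]
The element $\mu=x^py^{-(p+1)}$ is a meridian.
\end{lem}

\begin{proof}
The exterior $E(K_p)=H'\cup N(\Delta)$ is a genus two handlebody with a $2$-handle attached along $\alpha$. This gives the bound on the genus, and shows that $\pi(K_p)$ is $\langle x,y\rangle$ modulo the word read by $\alpha$.

To find this word, cut $\mathbb R^2$ along the lines $\theta\in\half\mathbb Z$ into {\it $x$-strips}, which project into $V_x$, and {\it $y$-strips}, which project into $V_y$. A point of one of these lines outside the lifted feet projects to $\partial D$; call $\lfloor t\rfloor$ its {\it level}. Suppose an arc misses the feet, crosses a strip in the direction of increasing $\theta$, and raises the level by $j$. Push its projection into the annulus $W\cap T$, keeping $t$ and the endpoints fixed, and close it up in $D$. The resulting loop on $T$ has class $v+ju$ for an $x$-strip and $-v+ju$ for a $y$-strip. By~\eqref{eq:loops} the arc reads as follows:
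\[
\begin{array}{c|cc}
 & j=0 & j=1\\ \hline
x\text{-strip} & x & x^{p+1}\\
y\text{-strip} & y^{-1} & y^{p}
\end{array}
\]

On the interior of $PQ$ we have $0<t-\theta<\half$. So, for integers $i$, this segment meets both $\theta=i$ and $\theta=i+\half$ at level $i$; the same is true at its endpoints. It keeps its level across $x$-strips and rises by one across $y$-strips. As $\theta$ runs from $0$ to $p+\frac32$, it reads
\[(xy^p)^{p+1}x.\]

On the interior of $P'Q$ we have $-\half<t-\theta<0$. So this segment meets $\theta=i$ at level $i-1$ and $\theta=i+\half$ at level $i$, again including its endpoints. It rises by one across $x$-strips and keeps its level across $y$-strips. As $\theta$ runs from $1$ to $p+\frac32$, it reads
\[(x^{p+1}y^{-1})^{p}x^{p+1}.\]

The $2$-handle makes these two words equal. Multiplying both on the right by $y^p$ gives the stated relation.

Finally, the boundary of a foot is a meridian of $K_p$. It consists of an arc in $V_x$ and an arc in $V_y$, which pass over and under $\tau$ in opposite directions. Pushed into $T$ and closed up in $D$, they have classes $u$ and $-u$. By~\eqref{eq:loops} this meridian reads $x^py^{-(p+1)}$.
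\end{proof}

\section{Rank}
\label{sec:rank}

Put $d=p+2$. Let $G$ be the group of $d\times d$ signed permutation matrices, which have one nonzero entry, equal to $\pm1$, in each row and column. Forgetting signs is a homomorphism $G\to S_d$, and $2^d$ matrices lie over each permutation. We compose permutations from right to left. The product of the nonzero entries is a homomorphism $\sigma\colon G\to\{\pm1\}$.

Call $M\in G$ a {\it positive $m$-cycle} if it fixes the basis vectors $e_{m+1},\dots,e_d$, lies over an $m$-cycle on $\{1,\dots,m\}$, and has $\sigma(M)=1$. Such a matrix satisfies $M^m=I$, because $M^me_i=\sigma(M)e_i$ for $i\leq m$. There are $2^{m-1}$ positive $m$-cycles over each $m$-cycle on $\{1,\dots,m\}$.

Consider the permutations
\[a=(1,2,\dots,p),\qquad b=(1,2,\dots,p+1),\qquad c=(p+1,\,p+2),\]
and let $C\in G$ be the ordinary permutation matrix of $c$.

\begin{lem}
\label{lem:reps}
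Let $A$ be any positive $p$-cycle over $a$, and $B$ any positive $(p+1)$-cycle over $b$. Then there is a homomorphism $\pi(K_p)\to G$ with
\[x\mapsto AC,\qquad y\mapsto B^{-1},\qquad\mu\mapsto C.\]
\end{lem}

\begin{proof}
The matrices $A$ and $C$ commute, $A^p=B^{p+1}=C^2=I$, and $p$ is odd. So the given images of $x$ and $y$ send
\[x^p\mapsto C,\qquad y^{p+1}\mapsto I,\qquad x^{p+1}y^{-1}\mapsto AB,\qquad xy^p\mapsto CAB.\]
In particular $\mu\mapsto C$. Using again that $p$ is odd, we compute
\begin{align*}
ab&=(1,3,\dots,p,\ p+1,\ 2,4,\dots,p-1),\\
cab&=(1,3,\dots,p,\ p+2,\ p+1,\ 2,4,\dots,p-1).
\end{align*}
Now $AB$ fixes $e_{p+2}$, and $\sigma(AB)=\sigma(CAB)=1$. Hence $AB$ is a positive $(p+1)$-cycle and $CAB$ is a positive $(p+2)$-cycle. All three powers in the relation of Lemma~\ref{lem:group} are therefore sent to $I$.
\end{proof}

\begin{pro}
\label{pro:rank}
For every $n\geq1$,
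\[\rk\pi(nK_p)\geq\frac{2p-1}{p+2}\,n=\left(2-\frac5{p+2}\right)n.\]
\end{pro}

\begin{proof}
Lemma~\ref{lem:reps} provides $2^{p-1}\cdot2^{p}=2^{2p-1}$ different homomorphisms $\pi(K_p)\to G$. They all send $\mu$ to $C$, so we may choose one independently on each of the $n$ summands. This gives $2^{(2p-1)n}$ different homomorphisms $\pi(nK_p)\to G$. They all lie over the same homomorphism to $S_d$, the one given on each summand by $x\mapsto ac$ and $y\mapsto b^{-1}$.

Suppose $r$ elements generate $\pi(nK_p)$. Once the homomorphism to $S_d$ is fixed, each generator has at most $2^d$ possible images in $G$. Hence $2^{dr}\geq2^{(2p-1)n}$.
\end{proof}

\section{Hyperbolicity}
\label{sec:hyperbolicity}

\begin{pro}
\label{pro:hyperbolicity}
We have $g(E(K_p))=2$, and $K_p$ is hyperbolic.
\end{pro}

\begin{proof}
Since $p\geq5$, Proposition~\ref{pro:rank} with $n=1$ gives $g(E(K_p))>1$. By Lemma~\ref{lem:group}, $g(E(K_p))=2$. Parts (1) and (2) of Theorem~\ref{thm:knots} are now proved, so~\eqref{eq:lower} holds and $\gr(K_p)\geq2/7$.

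If $K_p$ were not hyperbolic, Theorem~\ref{thm:MS} would give $b_1(K_p)=1$. Theorem~\ref{thm:KR} would then give $\gr(K_p)\leq0$, a contradiction.
\end{proof}

\end{document}
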